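# Exit time statistics of particle pairs in Navier–Stokes turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the Navier–Stokes equations the multifractal law for the inverse exit times of particle pairs, $\langle T^{-p}\rangle\sim r^{\zeta(p)-p}$, which has so far rested on a dimensional estimate and on numerical evidence. Pairs are released at an inertial range separation $r$ in a smooth, statistically stationary flow and are timed until their separation reaches $\rho r$. Our hypotheses concern only single-time Eulerian statistics. We obtain matching upper and lower bounds, with constants independent of the Reynolds number. For $p\ge2$ and $\rho$ close to one, scaling of the structure function of order $p$ is sufficient, and we also find the prefactor. An additional bound on ratios of velocity increments gives the law for every $p>1$ and every $\rho>1$, including doubling times. If pairs are instead timed from their outward crossings of the threshold, the exponent becomes $\zeta(p+1)-\zeta(1)-p$.

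## I. Introduction

The rate at which two fluid particles move apart controls the spreading of a cloud of contaminant and reflects the dynamics of eddies as large as their separation [1,2]. At a given time, different pairs sample very different scales. It is therefore useful to fix the scale and to measure the exit time, $T_\rho(r)$, needed for a separation $r$ to grow to $\rho r$ [3].

Boffetta *et al.* [4] estimated this time as $r$ divided by the velocity difference across $r$, which gives

$$\big\langle T_\rho(r)^{-p}\big\rangle\sim\Big(\frac{u_0}{L_0}\Big)^{p}\Big(\frac r{L_0}\Big)^{\zeta(p)-p}.\tag{1}$$

Here $u_0$ and $L_0$ are the integral velocity and length, and $\zeta(p)$ is the exponent of the Eulerian structure function. Direct numerical simulations by Boffetta and Sokolov [5] and by Biferale *et al.* [6], the latter at $R_\lambda\approx280$, favour (1) over Kolmogorov scaling by a small margin. The relation is not automatic: De, Mitra and Pandit [7] find that it fails in compressible turbulence. The difficulty is that a large velocity difference separates a pair only if it persists.

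Rigorous dispersion laws are known for prescribed velocity fields [8–10]. For the fluid equations, Isett [11] and Chang [12] have deduced the time regularity of trajectories from a uniform Hölder bound on the velocity; see also the review by Drivas [13]. Those estimates are upper bounds and involve a single exponent. To our knowledge, (1) has not been derived from the Navier–Stokes equations for an intermittent flow.

We give such a derivation for pairs released at the separation $r$, as in [7]. The persistence of the velocity difference is deduced from the equations of motion, with no closure and no assumption on time correlations. The Eulerian statistics are taken as input, as they are in (1).

Section II contains the hypotheses and the estimates on the velocity field. Section III treats the separation, first at fixed times and then at fixed scales; the main results are (14) and (16). Section IV examines the relative velocity at a threshold and the resulting dependence on how pairs are sampled.

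## II. Methodology

We consider a statistically stationary ensemble of smooth solutions of

$$\partial_tu+u\cdot\nabla u=-\nabla P+\nu\nabla^2u+f,\qquad\nabla\cdot u=\nabla\cdot f=0,\tag{2}$$

in a three-dimensional periodic box, and put $F(t)=\max_x|f|$. Isotropy is not required. Angle brackets denote the average over the ensemble, over the position $x$, and over any randomly chosen initial separation. We write $\|g\|_p=\langle|g|^p\rangle^{1/p}$, and $\operatorname{av}_{|y|\le\ell}$ for the mean over a ball.

Each particle starts from a uniformly distributed position, independent of the flow, and is followed in the periodic extension of the box. Since volume is preserved, an Eulerian quantity $g\ge0$ evaluated along a trajectory is a stationary process with the Eulerian one-time distribution. Let

$$g^*(t)=\sup_{\tau>0}\frac1\tau\int_t^{t+\tau}g\,dt'.$$

We use two classical maximal inequalities [14]. For a stationary process and $p>1$, $\|g^*\|_p\le\frac p{p-1}\|g\|_p$. For an integrable function on the line, the set where $g^*\ge m$ has length at most $m^{-1}\int g$.

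Fix $p>1$ and define

$$\delta_yu=u(x+y)-u(x),\qquad\sigma(\ell)=\sup_{|y|\le\ell}\|\delta_yu\|_p,\qquad v(\ell)=u_0(\ell/L_0)^s,\qquad s=\zeta(p)/p.$$

The *scaling hypothesis* is that $0<s<1/2$ and, for some constant $K$,

$$\begin{gathered}\sigma(\ell)\le Kv(\ell)\quad(\ell\ge\eta),\qquad\sigma(\ell)\ge K^{-1}v(\ell)\quad(\eta\le\ell\le L_0),\\ \nu\le K\eta\,v(\eta),\qquad L_0\|F\|_{p/2}\le Ku_0^2 .\end{gathered}\tag{3}$$

Thus $\eta$ is the lower end of the inertial range. Below, $c$ and $C$ are positive constants which may depend on $p$, $s$, $K$ and, unless otherwise stated, on $\rho$ and the exponent $\alpha$ in (9). They never depend on $\nu$, $\eta$ or $r$.

Let $u_\ell=G_\ell*u$, where $G_\ell$ is the Gaussian kernel of $\exp(\ell^2\nabla^2)$. We introduce two local velocity scales,

$$A_\ell=\ell\,G_\ell*|\nabla u_\ell|,\qquad U_\ell^2=\int_{\mathbb R^3}\frac{\ell\,|\delta_yu|^2}{(\ell+|y|)^4}\,dy+\frac{\nu^2}{\ell^2}+\ell F.\tag{4}$$

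The first measures the eddies of size $\ell$, and the second includes everything that can accelerate them. The kernels $\ell^m|\nabla^mG_\ell(y)|$, $m\le3$, are bounded by $C\ell(\ell+|y|)^{-4}$. Also, $\ell+|y'|\le(\ell+|y-y'|)(1+|y|/\ell)$. The Cauchy–Schwarz inequality and a comparison of kernels therefore give, with absolute constants,

$$\begin{gathered}|u-u_\ell|^2+\operatorname{av}_{|y|\le\ell}|\delta_yu|^2\le CU_\ell^2,\qquad U_\lambda^2\le\max\{\lambda/\ell,(\ell/\lambda)^3\}\,U_\ell^2,\\ (A_\ell+\ell|\nabla A_\ell|)(x+y)\le C(1+|y|/\ell)^2\,U_\ell(x).\end{gathered}\tag{5}$$

The momentum equation enters through one estimate, valid along any trajectory:

$$\Big|\frac{d}{dt}u_\ell(X(t),t)\Big|+\Big|\frac d{dt}A_\ell(X(t),t)\Big|\le C\,\frac{U_\ell^2}{\ell}.\tag{6}$$

The constant is again absolute. Following the filtered field along the motion is the approach of [11].

To prove (6), fix $(x,t)$ and treat $V=u(x,t)$ as a constant. With $\mathbb P$ the projection on solenoidal fields, (2) gives

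$$(\partial_t+V\cdot\nabla)u_\ell=-\mathbb P\nabla\cdot G_\ell*[(u-V)\otimes(u-V)]+\nu\nabla^2G_\ell*(u-V)+G_\ell*f .$$

The $m$th derivatives of the Oseen kernel $\mathbb PG_\ell$ are bounded by $C(\ell+|y|)^{-3-m}$ [15]. In the viscous term we use $2(\nu/\ell)|u-V|\le\nu^2/\ell^2+|u-V|^2$. At the point $x+y$, both the right hand side and $\ell$ times its gradient are then bounded by $C(1+|y|/\ell)^4U_\ell^2(x)/\ell$. Setting $y=0$ bounds the first term of (6). Integrating the gradient bound against $G_\ell(y)$ bounds the second.

We need some elementary consequences of (3). For $p\ge2$, Minkowski's inequality in (4), together with $2s<1$, gives

$$\|U_\ell\|_p\le Cv(\ell),\qquad\eta\le\ell\le L_0.\tag{7}$$

Next, let $n$ be a uniformly distributed unit vector, $w=n\cdot\delta_{rn}u$ the longitudinal increment, and $w_+=\max(w,0)$. For every $p>1$,

$$\|A_r\|_p\ge c\,v(r),\qquad\|w_+\|_p\ge c\,v(r),\qquad\eta\le r\le cL_0.\tag{8}$$

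Indeed, $\|u-u_\lambda\|_p\le Cv(\lambda)$, so that $\sigma(M\lambda)\le M\lambda\|\nabla u_\lambda\|_p+Cv(\lambda)$. The left side is at least $M^sv(\lambda)/K$, and a large fixed $M$ gives $\lambda\|\nabla u_\lambda\|_p\ge cv(\lambda)$. Since $A_r\ge r|\nabla u_{\sqrt2r}|$, the first bound follows.

For the second, let $S$ be the strain of $u_\lambda$. Korn's inequality for periodic fields states that $\|\nabla u_\lambda\|_p\le C\|S\|_p$. As $S$ is traceless, the mean over $n$ of $(n\cdot Sn)_+^p$ is at least $c|S|^p$. Filtering does not increase $\|w_+\|_p$, so Taylor's formula gives

$$\|w_+\|_p\ge cr\|\nabla u_\lambda\|_p-r^2\|\nabla\nabla u_\lambda\|_p\ge\frac r\lambda\,v(\lambda)\Big(c-C\frac r\lambda\Big).$$

Taking $\lambda/r$ large and fixed proves (8).

For arbitrary $\rho$ we use a second assumption. Let $\langle\varphi\rangle_R=\langle A_R^p\varphi\rangle/\langle A_R^p\rangle$. The *ratio hypothesis* is that, for some $\alpha>0$ and all $\eta\le\lambda\le\ell\le R\le L_0$,

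$$\Big\langle\frac{U_\ell^2}{A_\ell^2}\Big\rangle_R\le K,\qquad\Big\langle\frac{|u-u_\lambda|}{A_\ell}\Big\rangle_R\le K\Big(\frac\lambda\ell\Big)^\alpha,\qquad\Big\langle\operatorname{av}_{|y|\le\ell}\frac{A_\ell^\alpha}{|\delta_yu|^\alpha}\Big\rangle_R\le K.\tag{9}$$

These single-time conditions are moment versions of Kolmogorov's proposal that ratios of increments have scale-independent statistics, even though the increments do not [16,17]. As a heuristic guide, in a cascade with an independent multiplier $m$ per octave, the first two require $\langle m^{-2}\rangle<2$ and $\langle m\rangle<1$. The She–Lévêque model [18] gives $1.79$ and $0.78$.

The hypotheses are compatible with (2) and with anomalous scaling. Take $L_0=u_0=1$, $\eta=2^{-N}$, $\nu=\eta^2$ and $f=-\nu\nabla^2u$, with the steady shear flow

$$u=e_3\sum_{j=0}^Na_j\sin(2^jx_1+\phi_j),\qquad a_0=1,\quad a_j=m_1\cdots m_j .$$

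The phases are uniform, the $m_j$ are identically distributed in a closed subinterval of $(2^{-1/2},1)$, and all are independent. For $2^{-j-1}<\ell\le2^{-j}$, geometric sums give $U_\ell\le Ca_j$, and $|\delta_yu|\le Ca_j$ for $|y|\le\ell$. Also $A_\ell\ge ca_j$: after rescaling, $A_\ell/a_j$ is a continuous, nowhere vanishing function of $2^j\ell$, the local phases and the ratios $a_i/a_j$, which lie in a compact product set.

This gives the first two bounds in (9). The third follows, for small $\alpha$, by averaging over $\phi_j$ and $y$. Averaging out all phases but $\phi_j$ bounds $\sigma$ from below. Hence (3) and (9) hold uniformly in $N$, with $\zeta(p)=-\log_2\langle m^p\rangle$.

## III. Separation statistics

### A. Fixed time statistics

We begin with a kinematic bound, using the method of Crippa and De Lellis [19]. Let $g_R=\operatorname{av}_{|y|\le2R}|\delta_yu|$, so that $\|g_R\|_p\le2\sigma(R)$. Comparing $u(x)$ and $u(x')$ with the mean of $u$ over the ball of radius $R$ about $x$ gives

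$$|u(x)-u(x')|\le8\,[g_R(x)+g_R(x')],\qquad|x-x'|\le R.\tag{10}$$

Suppose that a pair has initial separation at most $r_0<R$ and first reaches $R$ at time $t_R$. Integrating (10), we find that $(R-r_0)/t_R$ is at most eight times the sum of $g_R^*(0)$ over the two particles. Therefore

$$\|1/t_R\|_p\le\frac{32p}{p-1}\,\frac{\sigma(R)}{R-r_0}.\tag{11}$$

For example, if $p=3$ and $\sigma(R)^3\le C\varepsilon R$, with $\varepsilon$ the mean dissipation, the fraction of pairs that have reached $R\ge2r_0$ by time $t$ is at most $C\varepsilon t^3/R^2$. This is a one-sided form of Richardson's law.

For a lower bound we must know how long a particle keeps its velocity. Let $D(t)=X(t)-X(0)-t\dot X(0)$ and, for a length $\ell$, put

$$\Lambda=\sup_{t>0}\min\{|D(t)|/t,\ \ell/t\}.$$

Thus $|D(t)|\le\Lambda t$ for all $t<\ell/\Lambda$. We show that, with an absolute constant and without (3) or (9),

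$$\|\Lambda\|_p\le C\|U_\lambda\|_p,\qquad p\ge2,\quad\lambda\ge\ell.\tag{12}$$

Along the trajectory let $e=|u-u_\lambda|$ and $b=|du_\lambda/dt|$. Then $|D(t)|/t\le e(0)+e^*(0)+\int_0^tb$, so that

$$\Lambda\le e(0)+e^*(0)+\Gamma,\qquad\Gamma=\sup_{t>0}\min\Big\{\int_0^tb\,dt',\ \frac\ell t\Big\}.$$

The first two terms are controlled by (5) and the maximal inequality. In view of (6), it remains to prove

$$\langle\Gamma^p\rangle\le2\,\ell^{p/2}\langle b^{p/2}\rangle.\tag{13}$$

We choose an interval whose length is fixed by an integral over it, a device familiar in spectral estimates [20]. Set

$$I(t_1,t_2)=\Big(\int_{t_1}^{t_2}b^{p/2}dt\Big)^{1/(p-1)},\qquad m=\ell^{\,p/(2p-2)},$$

and define $\tau$ by $\tau I(0,\tau)=m$. If there is no such $\tau$, then $\Gamma=0$. Hölder's inequality gives $\int_0^\tau b\le\ell/\tau$, whence $\Gamma\le\ell/\tau$. Moreover,

$$\Big(\frac m\tau\Big)^p=I(0,\tau)^p=\frac p{p-1}\int_0^\infty b(t)^{p/2}\,I(0,t)\,\mathbf 1_{\{tI(0,t)\le m\}}\,dt .$$

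We average and use stationarity to shift the integrand back by $t$:

$$m^p\langle\tau^{-p}\rangle\le2\Big\langle b(0)^{p/2}\int_0^\infty I(-t,0)\,\mathbf 1_{\{tI(-t,0)\le m\}}\,dt\Big\rangle\le2m\langle b^{p/2}\rangle .$$

The last step holds because $I(-t,0)$ is nondecreasing in $t$. Since $m^{p-1}=\ell^{p/2}$, this proves (13) and hence (12).

### B. Fixed scale statistics

Release a pair with separation $rn$, and let $T_\rho(r)$ be the first time at which the distance between the particles equals $\rho r$. We set $1/T_\rho=0$ if this never happens.

*Assume (3), and suppose that either*

*(i) $p\ge2$ and $1<\rho\le\rho_0$, where $\rho_0>1$ depends only on $p$, $s$ and $K$; or*

*(ii) $p>1$ and $\rho>1$ are arbitrary, and (9) holds.*

*Then, for $C\eta\le r\le cL_0$,*

$$c\,\Big(\frac{u_0}{L_0}\Big)^{p}\Big(\frac r{L_0}\Big)^{\zeta(p)-p}\le\big\langle T_\rho(r)^{-p}\big\rangle\le C\,\Big(\frac{u_0}{L_0}\Big)^{p}\Big(\frac r{L_0}\Big)^{\zeta(p)-p}.\tag{14}$$

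The upper bound is (11) with $r_0=r$ and $R=\rho r$. We prove the lower bound in each case.

**Closely spaced thresholds.** Let $\ell=(\rho-1)r$ and $W=\delta_{rn}u$. A pair that kept the relative velocity $W$ would exit at time $\ell/\Phi(W)$, where

$$\Phi(W)=\frac{n\cdot W+\sqrt{(n\cdot W)^2+(\rho^2-1)|W|^2}}{\rho+1}.$$

The function $\Phi/\ell$ is the Minkowski functional of the ball with centre $-rn$ and radius $\rho r$. This ball contains the ball of radius $\ell$ about the origin, so $|\Phi(W)-\Phi(W')|\le|W-W'|$.

Write the separation as $rn+tW+D(t)$, and define $\Lambda$ from this $D$. It is at most the sum of the two single-particle values, so it also obeys (12). The exit time is the first $t$ at which $\Phi(W+D(t)/t)=\ell/t$.

At that time, $\ell/T_\rho-\Phi(W)$ is bounded by both $|D(T_\rho)|/T_\rho$ and $\ell/T_\rho$, and hence by $\Lambda$. Conversely, suppose that $\Phi(W)>2\Lambda$ and take $t=\ell/(\Phi(W)-\Lambda)$. Then $\ell/t>\Lambda$, so $|D(t)|\le\Lambda t$ and $\Phi(W+D(t)/t)\ge\ell/t$. Thus $\ell/T_\rho\ge\Phi(W)-\Lambda$. In all cases $|\ell/T_\rho-\Phi(W)|\le2\Lambda$, and therefore

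$$\Big\|\frac{(\rho-1)r}{T_\rho(r)}-\Phi(W)\Big\|_p\le C\|U_\lambda\|_p,\qquad p\ge2,\quad\lambda\ge(\rho-1)r.\tag{15}$$

This holds with an absolute constant and needs neither hypothesis. The error involves velocity differences across the gap between the thresholds, while the main term involves the difference across $r$.

For $\rho\le2$ we have $|\Phi(W)-w_+|\le\sqrt{\rho-1}\,|W|$. Choosing $\lambda=\max(\ell,\eta)$ and using (7) and (8), we obtain, for $\eta\le r\le cL_0$,

$$\begin{gathered}\Big\|\frac{(\rho-1)r}{T_\rho(r)}-w_+\Big\|_p\le C\Delta\,\|w_+\|_p,\qquad\Delta=(\rho-1)^s+(\eta/r)^s,\\ \big\langle T_\rho(r)^{-p}\big\rangle=\frac{\langle w_+^p\rangle}{(\rho-1)^pr^p}\,\big[1+O(\Delta)\big].\end{gathered}\tag{16}$$

The constants here do not depend on $\rho$. Together with (8), this proves case (i).

The leading term in (16) is what Batchelor's ballistic picture suggests [2,21]; Meunier and LaCasce [22] have also related the finite size Lyapunov exponent to a conditional average of the growth rate. The new point is the error bound, which is uniform in the Reynolds number and requires no moment of higher order than $p$.

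**Arbitrary thresholds.** A pair that doubles its separation need not move ballistically, so case (ii) requires another argument. A line of particles whose links remain short must be nearly straight and evenly spaced at most scales. This is a discrete form of the affine approximation of Lipschitz functions [23]. We show that the dynamics do not allow it.

Let $T^\circ_\rho(r)$ be the time taken to reach $\rho r$ from an initial separation $h$ uniformly distributed in the ball $|h|\le r$. It suffices to prove, for every $\rho>1$, that

$$\big\langle T^\circ_\rho(r)^{-p}\big\rangle\ge c\,[v(r)/r]^p.\tag{17}$$

To see this, write $h=h_1+h_2$ with $|h_1|=|h_2|=r$, choosing $h_1$ uniformly on the circle of solutions. Each $h_i$ is uniform on the sphere. When the original pair reaches $2\rho r$, one of the two new pairs has reached $\rho r$. Hence $\langle(T^\circ_{2\rho})^{-p}\rangle\le2\langle T_\rho^{-p}\rangle$.

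We shall choose a small $\kappa$ and large integers $M$ and $J$, with $J$ chosen last. Put $N=M^J$ and $R=\rho Nr/\kappa$. Release particles $X_0,\dots,X_N$ from the points $x+kh$. Let $a$ be the number of the form $2^iu_0$, with $i$ an integer, such that $a\le A_R(x,0)<2a$, and set $t_*=\kappa R/a$.

Let $\mathcal I$ be the event that every link $X_k-X_{k-1}$ stays shorter than $\rho r$ throughout $[0,t_*]$. Denote by $Q$ the probability weighted by $A_R(x,0)^p/\langle A_R^p\rangle$, and by $E$ its expectation. If a link exits at a time $T\le t_*$, then $A_R(x,0)\le2\kappa R/T$. Each link has the unweighted statistics of $T^\circ_\rho$, so

$$[1-Q(\mathcal I)]\,\langle A_R^p\rangle\le N(2\kappa R)^p\,\big\langle T_\rho^\circ(r)^{-p}\big\rangle.\tag{18}$$

By (8), the bound (17) follows once $Q(\mathcal I)\le1/2$ for fixed $\kappa$, $M$ and $J$.

We extend $Q$ by choosing, uniformly and independently, a time $t\in[0,t_*]$, a level $j\in\{0,\dots,J-1\}$ and a link. Divide the line into consecutive blocks of $M^j$ links. Let $X^{(1)},X^{(2)}$ be the ends, in order, of the block containing the chosen link. Let $X^{(3)},X^{(4)}$ be the ends of the block of $M^{j+1}$ links containing it. Define

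$$z=X^{(2)}-X^{(1)}-\frac{X^{(4)}-X^{(3)}}M,\qquad\ell=\rho M^jr .$$

Then $z=M^j(Z_j-Z_{j+1})$, where $Z_j$ is the mean link vector in the block of level $j$. The differences $Z_j-Z_{j+1}$ are orthogonal under the average over links. On $\mathcal I$ their mean squares sum to at most $\rho^2r^2$, so

$$E\big[\,|z(t)|^2/\ell^2;\ \mathcal I\,\big]\le1/J.\tag{19}$$

To apply (9) at time $t$, let $\varphi(x,y,t)\ge0$ depend on a separation $y$ and on the fields at time $t$ as seen from $x$. For $k\ne k'$,

$$E\big[\varphi(X_k,X_{k'}-X_k,t);\ \mathcal I,\ A_R(X_k,t)\ge a/2\big]\le C\,\big\langle\operatorname{av}_{|y|\le\rho|k-k'|r}\varphi\big\rangle_R,\tag{20}$$

where the positions are taken at time $t$ and $C$ depends only on $p$ and $\rho$.

To prove (20), consider each value of $a$ separately. Bound the weight by $(2a)^p/\langle A_R^p\rangle$ and then drop the condition defining $a$, so that $t_*$ is deterministic. The initial separation is uniform in a ball of radius $|k-k'|r$. The motion of the pair preserves six-dimensional volume, and on $\mathcal I$ the final separation lies in a ball of $\rho^3$ times the volume. Changing variables to the final positions, we sum over $a$ using $\sum_{a\le2A_R}(2a)^p\le CA_R^p$. This gives (20). If $\varphi$ does not depend on $y$, the same argument for one particle allows us to omit $\mathcal I$.

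We now cover $\mathcal I$ by six events, each of probability at most $1/12$. No constant in the following steps depends on $J$.

*1. The large eddy survives.* Let $\mathcal G_k$ be the event that $A_R(X_k,\cdot)\ge a/2$ throughout $[0,t_*]$. By (5), $A_R(X_k,0)$ differs from $A_R(x,0)$ by at most $C\kappa U_R(x,0)$. By (9), it is therefore at least $3a/4$, except with probability $C\kappa^2$.

If it starts there and $\mathcal G_k$ fails, then $1/A_R$ increases by at least $2/(3a)$ while $A_R\ge a/2$. By (6), this requires

$$\frac1{t_*}\int_0^{t_*}\frac{U_R^2}{A_R^2}\,\mathbf 1_{\{A_R\ge a/2\}}\,dt'\ge\frac c\kappa .$$

By (9), (20) and Markov's inequality, this has probability at most $C\kappa$. Fix $\kappa$ so that $\mathcal G_k$ holds for all four chosen particles, except with probability $1/12$. We work from now on within these events and $\mathcal I$.

*2. The velocity is not linear along the line.* Let $A=A_\ell(X^{(1)}(t),t)$. By (20) and the last bound in (9), the event $|\dot X^{(2)}-\dot X^{(1)}|\le2\theta A$ has probability at most $C\theta^\alpha$.

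The pairs $(1,3)$ and $(1,4)$ either coincide or give balls in (20) with radii between $\ell$ and $M\ell$. By (5) and (9), the expectation of $|\dot X^{(4)}-\dot X^{(3)}|^2/A^2$ on our events is at most $CM$. Thus $|\dot X^{(4)}-\dot X^{(3)}|\ge M\theta A$ has probability at most $C/(\theta^2M)$. Choosing $\theta$ small and then $M$ large, we have, except with probability $1/12$,

$$|\dot z(t)|\ge\theta A.\tag{21}$$

*3. The local time scales are controlled.* Let $A^{(i)}$ denote $A_\ell$ along the $i$th trajectory, and put $U=U_\ell(X^{(1)}(t),t)$. The four particles are within $M\ell$ of each other, so (5) gives $A^{(i)}(t)\le CM^2U$. It also gives $a\le2A_R(X^{(1)}(t),t)\le C(R/\ell)U$. By (9) and (20), there is a constant $H$ such that, except with probability $1/12$,

$$A^{(i)}(t)\le HA\quad(i=1,\dots,4),\qquad\ell/t_*\le HA.\tag{22}$$

*4. The velocities persist.* Along each of the four trajectories let

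$$\xi=|u-u_{\gamma\ell}|/A_\ell,\qquad\beta=U_\ell^2/A_\ell^2,$$

both set to zero outside $[0,t_*]$. We require $r\ge\eta/\gamma$. The maximal inequality on the line, with (9) and (20), bounds the probability of $\xi^*(t)>\theta/(32H)$ by $CH\gamma^\alpha/\theta$. It bounds that of $\beta^*(t)>B$ by $C/B$. Choose $\gamma$ small and $B$ large so that these events have total probability at most $1/12$. We also discard the event $t>11t_*/12$.

Let $\tau_0=\mu\ell/A$, with $\mu$ a small constant. If $\mu H\le1/12$, then (22) gives $t+\tau_0\le t_*$. By (6), $1/A^{(i)}$ changes by at most $CB\mu/A$ on $[t,t+\tau_0]$. For small $\mu$, it follows that $A^{(i)}\le2HA$ on this interval.

By (5) and (6), $|du_{\gamma\ell}/dt|\le C\gamma^{-4}\beta H^2A^2/\ell$ there. Splitting the velocity as in the proof of (12), and using $\xi(t)\le\xi^*(t)$, we find for $\tau\le\tau_0$

$$\frac{|X^{(i)}(t+\tau)-X^{(i)}(t)-\tau\dot X^{(i)}(t)|}{\tau}\le3HA\,\xi^*(t)+C\gamma^{-4}BH^2\mu A\le\frac{\theta A}8,$$

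after a final reduction of $\mu$.

*5. The line is deformed.* Adding the four errors and using (21) gives $|z(t+\tau)|+|z(t)|\ge\theta A\tau/2$. Averaging over $0\le\tau\le\tau_0$, we obtain

$$|z|^*(t)\ge\theta\mu\ell/8,$$

where $z$ is also set to zero outside $[0,t_*]$. By (19) and the maximal inequality, this occurs within $\mathcal I$ with probability at most $8/(\theta\mu\sqrt J)$. For large $J$ this is less than $1/12$.

The six events cover $\mathcal I$, so $Q(\mathcal I)\le1/2$. This proves (17) and completes the derivation of (14).

## IV. Relative velocity statistics

So far, the relative velocity at the start of the timing has had the Eulerian distribution. This changes if pairs are timed on arrival at the threshold, because fast pairs arrive more often.

Consider all pairs in the fluid, with their separations distributed with unit density in $\mathbb R^3$. This distribution is invariant. Record a quantity $\varphi\ge0$ at every outward crossing of the sphere of radius $r$. The mean total recorded in a time $t$ is $4\pi r^2t\langle w_+\varphi\rangle$.

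This is Rice's formula [24]. It follows from the change of variables between the time, position and direction of a crossing and the initial positions of the pair, whose Jacobian is $r^2|w|$. The same change of variables shows that pairs with tangential contacts form a null set. The average per crossing is therefore

$$\langle\varphi\rangle_\times=\frac{\langle w_+\varphi\rangle}{\langle w_+\rangle},$$

where $\langle w_+\rangle=\langle|w|\rangle/2$ because $\langle w\rangle=0$.

*Let $q>0$, and let the hypotheses of (14) hold at order $p=q+1$. Then, for $C\eta\le r\le cL_0$,*

$$c\,\frac{v(r)^{q+1}}{r^q\langle|w|\rangle}\le\big\langle T_\rho(r)^{-q}\big\rangle_\times\le C\,\frac{v(r)^{q+1}}{r^q\langle|w|\rangle}.\tag{23}$$

*If $\langle|w|\rangle\sim r^{\zeta(1)}$, the exponent is $\zeta(q+1)-\zeta(1)-q$.*

The upper bound follows from $\langle w_+T_\rho^{-q}\rangle\le\|w\|_p\|1/T_\rho\|_p^q$. In case (i), the first line of (16) and Hölder's inequality give

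$$\big\langle T_\rho(r)^{-q}\big\rangle_\times=\frac{\langle w_+^{q+1}\rangle}{(\rho-1)^qr^q\langle w_+\rangle}\,\big[1+O(\Delta)\big].$$

With $\rho_0$ sufficiently close to one, this yields the lower bound.

In case (ii), almost every pair that starts inside the sphere and reaches $\rho r$ by time $t$ makes an outward crossing for which $T_\rho\le t$. Hence

$$\frac{4\pi r^3}3\,\mathrm{Prob}(T^\circ_\rho\le t)\le4\pi r^2t\,\big\langle w_+\mathbf 1_{\{T_\rho\le t\}}\big\rangle .$$

Multiplying by $t^{-q-2}$ and integrating over $t>0$ gives

$$\langle w_+T_\rho^{-q}\rangle\ge\frac{q\,r}{3(q+1)}\big\langle(T^\circ_\rho)^{-q-1}\big\rangle .$$

Equation (17) then completes the proof of (23).

The exponents in (14) and (23) coincide when $\zeta$ is linear and differ when it is strictly concave. The She–Lévêque formula gives the following values.

| Order | Kolmogorov | Released at $r$ | Timed at crossings |
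|---|---|---|---|
| 2 | $-1.333$ | $-1.304$ | $-1.364$ |
| 3 | $-2$ | $-2$ | $-2.084$ |
| 4 | $-2.667$ | $-2.720$ | $-2.826$ |

At these orders the effect of sampling exceeds the intermittency correction in (1). At second order it reverses the sign of that correction. Mitra and Pandit [25] have stressed, within the multifractal model, that different definitions of a time scale lead to different exponents.

Biferale *et al.* [6] use a third procedure. They release pairs at $r_0<r$ and measure the interval $T$ between the first passages through $r$ and $\rho r$. This interval is shorter than the total time since release. In case (ii), the lower bound in (14) therefore holds for it when $r_0\ge C\eta$, with constants depending on $r/r_0$.

In the other direction, we integrate (10) between the two passages and apply Hölder's inequality with $p=q+1$. For any $r_0<r$ and any observation time $t$, this gives

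$$\big\langle T^{-q}\,\mathbf 1_{\{t_{\rho r}\le t\}}\big\rangle\le t\,\Big[\frac{32\,\sigma(\rho r)}{(\rho-1)r}\Big]^{q+1}.\tag{24}$$

When $t$ is proportional to the turnover time $r/\langle|w|\rangle$, this bound has the exponent of (23).

No lower bound of the form (14) that is uniform in $r/r_0$ can follow from our hypotheses. In the shear flow of section II each pair keeps its initial relative velocity, so that $\langle T^{-p}\rangle\le C[v(r_0)/r]^p$ for $r_0\ge\eta$.

## V. Conclusion

We have derived the multifractal law for inverse exit times from the Navier–Stokes equations and single-time Eulerian statistics. The upper and lower bounds have the same exponent, contain no logarithmic loss, and are uniform in the Reynolds number. For closely spaced thresholds and $p\ge2$, the scaling hypothesis at order $p$ is enough, and the prefactor is the moment of the positive longitudinal increment. With the ratio hypothesis the law holds for every threshold ratio and every $p>1$. We have also shown that timing pairs at crossings changes the exponent, which matters when intermittency corrections are inferred from exit times.

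The results are conditional. We have not derived (3) or (9) for a turbulent flow, nor computed the constants, including $\rho_0$. For pairs released in the dissipation range we have only the upper bounds (11) and (24). A matching lower bound there, and with it Richardson's constant, would require a property that distinguishes an energy cascade from a rough steady shear.

## References

[1] L. F. Richardson, Proc. R. Soc. London A **110**, 709 (1926).

[2] G. K. Batchelor, Q. J. R. Meteorol. Soc. **76**, 133 (1950).

[3] V. Artale, G. Boffetta, A. Celani, M. Cencini and A. Vulpiani, Phys. Fluids **9**, 3162 (1997).

[4] G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, Phys. Rev. E **60**, 6734 (1999).

[5] G. Boffetta and I. M. Sokolov, Phys. Rev. Lett. **88**, 094501 (2002).

[6] L. Biferale, G. Boffetta, A. Celani, B. J. Devenish, A. Lanotte and F. Toschi, Phys. Fluids **17**, 115101 (2005).

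[7] S. De, D. Mitra and R. Pandit, arXiv:2504.17292.

[8] E. Hess-Childs and K. Rowan, arXiv:2508.00115.

[9] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[10] C. Fefferman and S. Mayboroda, arXiv:2611.07694.

[11] P. Isett, arXiv:1307.0565.

[12] M.-Y. Chang, arXiv:2605.22006.

[13] T. D. Drivas, arXiv:2601.09619.

[14] F. Riesz, J. London Math. Soc. **7**, 10 (1932); U. Krengel, *Ergodic Theorems* (de Gruyter, 1985).

[15] P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem* (Chapman & Hall/CRC, 2002), Chap. 11.

[16] A. N. Kolmogorov, J. Fluid Mech. **13**, 82 (1962).

[17] A. A. Mailybaev and S. Thalabard, arXiv:2105.09403.

[18] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).

[19] G. Crippa and C. De Lellis, J. Reine Angew. Math. **616**, 15 (2008).

[20] T. Weidl, Commun. Math. Phys. **178**, 135 (1996).

[21] R. Bitane, H. Homann and J. Bec, Phys. Rev. E **86**, 045302 (2012).

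[22] T. Meunier and J. H. LaCasce, Fluids **6**, 348 (2021).

[23] J. R. Dorronsoro, Proc. Amer. Math. Soc. **95**, 21 (1985).

[24] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945).

[25] D. Mitra and R. Pandit, Phys. Rev. Lett. **93**, 024501 (2004).
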